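\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\La}{\Lambda}
\newcommand{\N}{\mathrm{N}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\Rec}{\mathrm{Rec}}

\begin{document}

\title[Descent for zeta elements]{A short proof of the descent theorem for zeta elements for $\GG_m$}
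\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burns, Kurihara and Sano showed that their higher rank Iwasawa main conjecture, a finiteness condition of Gross type and the congruences of Mazur--Rubin and Sano together imply the equivariant Tamagawa number conjecture for $\GG_m$. We give a short proof of this theorem, in which one non-zero determinant is evaluated in two ways. The proof works for every prime $p$, and it allows finite places to split completely in the $\ZZ_p$-extension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{bks2} Burns, Kurihara and Sano extended to arbitrary base fields the method by which Burns and Greither \cite{bg} had deduced, over $\QQ$, the equivariant Tamagawa number conjecture (eTNC) for $\GG_m$ from Iwasawa theory. The purpose of this article is to give a simpler proof of their main result.

\subsection{The descent theorem}
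Let $K/k$ be a finite abelian extension of number fields, let $k_\infty/k$ be a $\ZZ_p$-extension and put $K_\infty=Kk_\infty$. The main conjecture (hIMC) of \cite{bks2} asks for a basis of a determinant module that interpolates the leading terms of $L$-functions at the characters of $\Gal(K_\infty/k)$ with no trivial zero. The problem of descent is to show that it interpolates them at the other characters too. Two further hypotheses are used. One is the finiteness (F) of the coinvariants of an Iwasawa module of $S$-class groups. The other, (MRS), is a limit form of the congruences between Rubin--Stark elements conjectured by Mazur and Rubin \cite{MR} and by Sano \cite{sano}. We prove the following result, whose precise form is Theorem \ref{main}.

\begin{theorem}[{\cite[Theorems 1.1 and 5.2]{bks2}}]
The hypotheses {\rm (hIMC)}, {\rm (F)} and {\rm (MRS)} imply the $p$-part of the eTNC for the finite extensions of $k$ in $K_\infty$.
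\end{theorem}

The idea is as follows. Fix a character $\chi$. The relevant complex is given by a square matrix over an Iwasawa algebra. Of its rows, $r$ vanish and $e$ others are divisible by $t=\gamma-1$, where $r$ is the rank of the Rubin--Stark elements in the tower and $e$ is the number of trivial zeroes. Delete the former rows and divide the latter by $t$. Up to factors that do not vanish at $\chi$, what remains is a presentation matrix of a module whose fibre at $\chi$ is zero by (F). It therefore has a maximal minor $D$ with $\chi(D)\neq0$. By linear algebra, $\chi(D)$ is a constant times the value at $\chi$ of the basis. By (hIMC) and (MRS), it is the same constant times the leading term. Cancelling the constant proves the theorem.

\subsection{Relation to earlier work}
The proof in \cite[\S5]{bks2} has two halves. The first shows that a regulator map between exterior powers is injective. It localizes at a height one prime, determines the structure of the localized cohomology, computes the kernel and cokernel of a Bockstein map, and identifies that map with local reciprocity, following Flach \cite[Lemma 5.8]{flach}. The second is a commutative diagram at each finite layer. This is imported from \cite[\S\S4--5]{bks1}, where it rests on the integral algebra of Rubin lattices and on a separate computation of reciprocity maps. The later treatments that we know aim at greater generality and retain the Bockstein formalism. That of Burns and Sano \cite{bs} covers non-abelian extensions under a semisimplicity hypothesis, and that of Sano \cite[\S2]{sano2} uses derived Bockstein maps and elementary divisors over a discrete valuation ring.

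Here the first half is replaced by the right exactness of the tensor product (Lemma \ref{rank}), and the second by removing a common factor from the rows of a determinant. We need no localization, structure theory, semisimplicity or Bockstein regulator, and of Rubin lattices we use only the definitions. Reciprocity maps are computed once, from the formula $\delta[g]=g-1$ in the bar complex. No lemma of \cite{bks2} is used. The arithmetic facts that we quote are the standard ones listed in \S\ref{review}.

Several ingredients are not new. The description of Rubin--Stark elements by minors, and the use of rows with entries in an augmentation ideal, come from Burns \cite{burns} and from \cite{bks1}; Lemmas \ref{matrix} and \ref{cramer} are versions of results found there, with direct proofs. The reading of (MRS) as division by a power of $\gamma-1$ appears in the work of Bullach and Hofer \cite[\S4]{bh}. The link between (F) and the non-vanishing of regulators goes back to Federer and Gross \cite{fg} and Kolster \cite{kolster}. What we add is the observation that the divided matrix presents the module controlled by (F), and the resulting reduction of the whole descent to one minor.

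\begin{notation}
We fix a prime $p$ and an isomorphism $\CC\simeq\CC_p$. Characters have finite order, and $\widehat H$ is the group of characters of a profinite abelian group $H$. For $\xi\in\widehat H$ and a $\ZZ_p[[H]]$-module $M$ we put $M_\xi:=M\otimes_{\ZZ_p[[H]],\xi}\CC_p$.

Exterior products of linear forms act on exterior powers by contraction, normalized as in \cite{bks2}. Thus $(f_1\wedge\cdots\wedge f_s)(u_1\wedge\cdots\wedge u_s)=\det(f_i(u_j))$, and
\begin{equation}\label{contraction}
\Phi(\Psi(a))=(\Psi\wedge\Phi)(a)=(-1)^{re}(\Phi\wedge\Psi)(a)
\end{equation}
if $\Phi$, $\Psi$ and $a$ have degrees $r$, $e$ and $r+e$.
\end{notation}

\section{Rubin--Stark elements and zeta elements}\label{review}

In this section and the next we recall the definitions that enter the statement of the theorem. We fix the following data:
\begin{itemize}
\item an extension $K_\infty$ of a number field $k$ with Galois group $\G\simeq\Delta\times\ZZ_p$, where $\Delta$ is finite abelian; we put $k_\infty:=K_\infty^\Delta$;
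\item a finite set $S$ of places of $k$ containing the infinite places, the $p$-adic places and those ramified in $K_\infty$, and a place $w$ of $\overline k$ above each $v\in S$;
\item a finite set $T$ of places outside $S$ which, as in \cite{bks2}, contains two places of different residue characteristics.
\end{itemize}

Let $E/k$ be a finite subextension of $K_\infty/k$. We put $\La_E:=\ZZ_p[\Gal(E/k)]$ and $U_E:=\ZZ_p\otimes\cO_{E,S,T}^\times$; the latter is torsion-free by the choice of $T$. Let $A_S^T(E)$ be the $p$-part of the ray class group of $\cO_{E,S}$ modulo the places above $T$. For $\Sigma\subset S$, let $\cY_{E,\Sigma}$ be the free $\ZZ_p$-module on the places of $E$ above $\Sigma$, and let $\cX_{E,\Sigma}$ be its submodule of degree zero. For infinite $E$ the same symbols denote inverse limits.

\subsection{Rubin--Stark elements}
Let $E/k$ be finite. The regulator $u\mapsto-\sum_{w'}\log|u|_{w'}w'$, where $w'$ runs over the places above $S$, induces an isomorphism
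\[ \lambda:\CC_pU_E\xrightarrow{\sim}\CC_p\cX_{E,S}. \]
For a character $\xi$ of $\Gal(E/k)$, the $S$-truncated $T$-modified function $L_{S,T}(\xi^{-1},s)$ vanishes at zero to the order $r_{\xi,S}:=\dim(\cX_{E,S})_\xi$ \cite[Chap.~I, Proposition 3.4]{tate}. This order is $\#S-1$ if $\xi=1$. Otherwise it is the number of $v\in S$ on whose decomposition group $\xi$ is trivial. We write $L^*_{S,T}(\xi^{-1},0)$ for the leading term.

Label $S=\{v_0,v_1,\ldots\}$ and suppose that the places in $W=\{v_1,\ldots,v_s\}$ split completely in $E$, so that $r_{\xi,S}\ge s$ for every $\xi$. The Rubin--Stark element $\epsilon_E^W\in\CC_p\bigwedge^s_{\La_E}U_E$ has $\xi$-component zero if $r_{\xi,S}>s$, and
\begin{equation}\label{rs}
L^*_{S,T}(\xi^{-1},0)\cdot\lambda^{-1}(w_1-w_0)\wedge\cdots\wedge\lambda^{-1}(w_s-w_0)
\end{equation}
if $r_{\xi,S}=s$. The $p$-part of the Rubin--Stark conjecture \cite{rubin} says that it lies in
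\[ {\bigcap}^sU_E:=\Bigl\{a\in\QQ_p{\bigwedge}^sU_E\ \Big|\ \Phi(a)\in\La_E\text{ for all }\Phi\in{\bigwedge}^s\Hom_{\La_E}(U_E,\La_E)\Bigr\}. \]

\subsection{The complex}
For finite $E/k$ put
\[ C_{E,S}:=R\Hom_{\ZZ_p}(R\Gamma_c(\cO_{E,S},\ZZ_p),\ZZ_p)[-2], \]
and let $C_E=C_{E,S,T}\to C_{E,S}$ be its $T$-modification. For infinite $E$ take inverse limits. The following properties are standard (see \cite[\S3]{bf}, \cite[\S2]{bks1} and \cite[Proposition 1.6.5]{fk}).

\begin{itemize}
\item[(C1)] The complex $C_E$ is perfect over $\La_E$ and acyclic outside degrees $0$ and $1$. One has $H^0(C_E)=U_E$, and there is an exact sequence
\[ 0\to A_S^T(E)\to H^1(C_E)\to\cX_{E,S}\to0. \]
\item[(C2)] If $E\subset E'$, then $C_{E'}\otimes^{\mathbb L}_{\La_{E'}}\La_E\simeq C_E$. The induced maps are the norm on units and restriction on places.
\end{itemize}

We must also recall where the identifications in (C1) come from. The complex $R\Gamma_c(\cO_{E,S},\QQ_p/\ZZ_p)$ is the mapping fibre of the restriction from global to local cochains, and $C_{E,S}$ is its Pontryagin dual shifted by $[-2]$. So $C_{E,S}$ projects onto the dual of the local cochains. With Shapiro's lemma this gives morphisms
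\[ \partial_v:C_E\to C_{E,S}\to B_v(E)\qquad(v\in S), \]
compatible with change of $E$ and hence also defined for infinite $E$. Here $B_v(E)$ is the continuous bar complex for the homology of $\Gal(\overline k_v/k_v)$ with coefficients in $\La_E$, with the $j$-chains placed in degree $1-j$. Its term of degree $1$ is $\La_E$. Its term of degree $0$ is topologically generated by symbols $a[g]$, with $a\in\La_E$ and $g\in\Gal(\overline k_v/k_v)$, and
\[ \delta(a[g])=a(g-1). \]
Thus $H^1(B_v(E))=\cY_{E,\{v\}}$, with $1\mapsto w$. For finite $E/k$ the group $H^0(B_v(E))$ is the sum, over the places $w'$ of $E$ above $v$, of the maximal abelian pro-$p$ quotients of $\Gal(\overline E_{w'}/E_{w'})$.

\begin{itemize}
\item[(C3)] The map $H^1(\partial_v)$ is the $v$-component of $H^1(C_E)\to\cX_{E,S}\subset\cY_{E,S}$. If $E/k$ and $v$ are finite, then $H^0(\partial_v)$ is given by the local reciprocity maps, $u\mapsto(\rec_{w'}(u))_{w'\mid v}$.
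\end{itemize}

The first assertion is the definition of the map to $\cX_{E,S}$. The second expresses the fact that $H^0(C_{E,S})$ is identified with the $S$-units by Poitou--Tate duality \cite[\S5.4]{nekovar}. Indeed, in this duality a unit $u$ pairs with the image of $\phi\in H^1(E_{w'},\QQ_p/\ZZ_p)$ to give the invariant of the local cup product, and this invariant is $\phi(\rec_{w'}(u))$ \cite[Chap.~XIV, \S1]{serre}.

\begin{remark}
The duality involves a universal choice of sign, which (C3) fixes. It is the choice made in \cite{bks2}, as one sees by comparing Lemma \ref{matrix}(iii) below with \cite[Proposition 5.14]{bks2}.
\end{remark}

\subsection{The eTNC}\label{etnc}
Let $E/k$ be finite, let $\xi$ be a character of $\Gal(E/k)$, and represent $C_E$ by a complex $\psi:P^0\to P^1$ of projective modules. The regulator defines a map
\[ \lambda_\xi:{\det}_{\La_E}(C_E)\to\det(P^0_\xi)\otimes\det(P^1_\xi)^{-1}\xrightarrow{\sim}\CC_p. \]
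Explicitly, let $u_1,\ldots,u_d$ be a basis of $P^0_\xi$ whose first $s$ members form a basis of $(U_E)_\xi$. Let $x_j\in P^1_\xi$ lift $\lambda(u_j)$ for $j\le s$, and put $x_j=\psi(u_j)$ for $j>s$. Then the isomorphism sends $(u_1\wedge\cdots\wedge u_d)\otimes(x_1\wedge\cdots\wedge x_d)^{-1}$ to $1$.

The regulator commutes with the maps in (C2). Hence $\lambda_\xi$ is compatible with change of $E$, and is also defined for infinite $E$. For a finite subextension $L/k$ with group $G$, the conjecture to be proved is the following.

\begin{conjecture}[{${\rm eTNC}(h^0(\Spec L),\ZZ_p[G])$}]
The module ${\det}_{\ZZ_p[G]}(C_L)$ has a basis $z$ such that $\lambda_\chi(z)=L^*_{S,T}(\chi^{-1},0)$ for all $\chi\in\widehat G$.
\end{conjecture}

These equalities say exactly that $z$ is the zeta element of $L/k$.

\section{The Iwasawa-theoretic conjectures}\label{conjectures}

To a character $\chi\in\widehat\G$ we attach the following objects:
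\begin{itemize}
\item $F:=K_\infty^{\ker\chi}$, $F_\infty:=Fk_\infty$, and the $n$-th layer $F_n$ of $F_\infty/F$;
\item $\Gamma:=\Gal(F_\infty/F)$, $\Gamma_n:=\Gal(F_n/F)$ and $\N_n:=\sum_{\sigma\in\Gamma_n}\sigma$;
\item $\La:=\La_{F_\infty}$ and $\La_n:=\La_{F_n}$;
\item a topological generator $\gamma$ of $\Gamma$, and $t:=\gamma-1$;
\item the set $V$ of places in $S$ that split completely in $F_\infty$, and $r:=\#V$.
\end{itemize}
The ring $\La$ is a finite product of local rings and is free over $\ZZ_p[[\Gamma]]$. The element $t$ is a non-zero-divisor in its radical, and $\La/t\La=\La_0$.

\subsection{The main conjecture}

\begin{conjecture}[hIMC]\label{imc}
There is a basis $\cL$ of ${\det}_{\ZZ_p[[\G]]}(C_{K_\infty})$ such that, for every $\chi$, one has $\lambda_\xi(\cL)=L^*_{S,T}(\xi^{-1},0)$ at all characters $\xi$ of $\Gal(F_\infty/k)$ with $r_{\xi,S}=r$.
\end{conjecture}

This is \cite[Conjecture 3.1]{bks2}. There $\chi$ runs over $\widehat\Delta$, which makes no difference because $F_\infty$ depends only on $\chi|_\Delta$.

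\subsection{The congruences}
Let $V'$ be a proper subset of $S$ that contains $V$ and consists of places that split completely in $F$. Label $S$ so that $V=\{v_1,\ldots,v_r\}$ and $V'=\{v_1,\ldots,v_{r'}\}$, and put $e:=r'-r$.

For $r<i\le r'$ let $\rec_{w_i}:U_F\to\Gamma$ be the local reciprocity map. Since $t\La/t^2\La$ is free over $\La_0$ on $t$, we can define a $\La_0$-linear map $R_i:U_F\to\La_0$ by
\begin{equation}\label{defR}
tR_i(u)\equiv\sum_{\sigma\in\Gal(F/k)}\sigma^{-1}(\rec_{w_i}(\sigma u)-1)\pmod{t^2\La}.
\end{equation}
The norm induces a surjection $\N^r_{F_n/F}:\QQ_p\bigwedge^rU_{F_n}\to\QQ_p\bigwedge^rU_F$. The canonical injection $\nu_n:\bigcap^rU_F\to\bigcap^rU_{F_n}$ is characterized, after extension of scalars to $\QQ_p$, by
\begin{equation}\label{nu}
\nu_n(\N^r_{F_n/F}(a))=\N_na
\end{equation}
(see \cite[Remark 2.12]{sano}).

\begin{conjecture}[{${\rm MRS}(\chi,V')$}]\label{mrs}
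Assume that $\epsilon^V_{F_n}\in\bigcap^rU_{F_n}$ for all $n$. Then some $\kappa\in\bigcap^rU_F$ has the following two properties.
\begin{itemize}
\item[(a)] For all $n$ one has, in $(\bigcap^rU_{F_n})\otimes_{\ZZ_p}\ZZ_p[\Gamma_n]/(t^{e+1})$,
\[ \sum_{\sigma\in\Gamma_n}\sigma\epsilon^V_{F_n}\otimes\sigma^{-1}=\nu_n(\kappa)\otimes t^e. \]
\item[(b)] The elements $\kappa$ and $(-1)^{re}(R_{r+1}\wedge\cdots\wedge R_{r'})(\epsilon_F^{V'})$ have the same $\chi$-component.
\end{itemize}
\end{conjecture}

This is \cite[Conjecture 4.2]{bks2}, written in the basis $t^e$ of $\varprojlim_nI(\Gamma_n)^e/I(\Gamma_n)^{e+1}$, where $I(\Gamma_n)$ is the augmentation ideal. The element called $\kappa$ there is our $\kappa\otimes t^e$, and the map called $\Rec_\infty$ is $(R_{r+1}\wedge\cdots\wedge R_{r'})\otimes t^e$.

\section{Descent}

\subsection{Statement of the main result}

\begin{theorem}\label{main}
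Assume {\rm (hIMC)}, and let $\cL$ be a basis as in Conjecture \ref{imc}. Let $\chi\in\widehat\G$ satisfy the following conditions, in the notation of \S\ref{conjectures}:
\begin{itemize}
\item[(R)] $r_{\chi,S}<\#S$;
\item[(F)] the module of coinvariants $A_S^T(F_\infty)_\Gamma$ is finite;
\item[(MRS)] Conjecture ${\rm MRS}(\chi,V')$ holds for a maximal $V'$, that is, one with $r'=r_{\chi,S}$.
\end{itemize}
Then $\lambda_\chi(\cL)=L^*_{S,T}(\chi^{-1},0)$.

In particular, let $L/k$ be a finite subextension of $K_\infty/k$ with group $G$. If every $\chi\in\widehat G$ satisfies these conditions, then ${\rm eTNC}(h^0(\Spec L),\ZZ_p[G])$ holds.
\end{theorem}

\begin{remark}
The last assertion is \cite[Theorem 5.2]{bks2}, where (R) is a standing hypothesis. It is also assumed there that no finite place splits completely in $k_\infty$. We do not need this.
\end{remark}

From now on we fix $\cL$, $\chi$ and $V'$ as in the theorem. For $r<i\le r'$ the decomposition group of $v_i$ in $\Gal(F_\infty/k)$ is a non-trivial closed subgroup of $\Gamma$. So $v_i$ is finite, this subgroup has finite index $m_i$, and
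\begin{equation}\label{Y}
\cY_{F_\infty,V'}=\bigoplus_{1\le i\le r}\La\,w_i\ \oplus\bigoplus_{r<i\le r'}\La/(\gamma^{m_i}-1)\,w_i,
\end{equation}
where the first $r$ summands are free.

\subsection{A matrix and its minors}
We regard row vectors as linear forms on $\La^d$. If a complex $\La^d\to\La^d$ represents $C_{F_\infty}$, then by (C2) its reduction $\La_n^d\to\La_n^d$ represents $C_{F_n}$. Thus $U_{F_n}\subset\La_n^d$, and the projection $\La_n^d\to\La_0^d$ induces the norm. A row vector therefore defines a map $U_{F_n}\to\La_n$ for each $n$, and we denote all these maps by the same letter.

\begin{lemma}\label{matrix}
The complex $C_{F_\infty}$ is represented by a square matrix $\psi:\La^d\to\La^d$, with $d>r'$ and with rows $\psi_1,\ldots,\psi_d$, in such a way that the following hold.
\begin{itemize}
\item[(i)] The image of $\cL$ in ${\det}_\La(C_{F_\infty})$ is $(b_1\wedge\cdots\wedge b_d)\otimes(b_1\wedge\cdots\wedge b_d)^{-1}$, where $b_1,\ldots,b_d$ is the standard basis.
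\item[(ii)] The map $\La^d\to H^1(C_{F_\infty})\to\cY_{F_\infty,V'}$ sends $b_i$ to $w_i$ for $i\le r'$ and to $0$ for $i>r'$.
\item[(iii)] For $i\le r$ one has $\psi_i=0$. For $r<i\le r'$ one has $\psi_i=t\rho_i$, where the row $\rho_i$ induces $R_i$ on $U_F$.
\end{itemize}
\end{lemma}

\begin{proof}
By (C1), $C_F$ is represented by a complex in degrees $0$ and $1$ whose second term is free and whose first term is $\ZZ_p$-free of finite projective dimension, hence projective. As $t$ lies in the radical of $\La$, the minimal projective resolution of $C_{F_\infty}$ also has the form $\psi:P^0\to P^1$. Its terms have equal rank on each local factor of $\La$, because $\CC_pU_F\simeq\CC_p\cX_{F,S}$. After adding an acyclic summand, both are free of some rank $d>r'$.

Since these modules are projective, $\partial_{v_i}$ is given by a map of complexes. That is, we have a map $x_i$ from $P^0$ to the $1$-chains and a map $y_i:P^1\to\La$ with
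\[ y_i\circ\psi=\delta\circ x_i. \]
By (C3) the map $P^1\to\cY_{F_\infty,V'}$ is $a\mapsto\sum_{i=1}^{r'}y_i(a)w_i$, and it is surjective because $V'\ne S$. Modulo $t$ its target is free over $\La_0$ on the $w_i$. By Nakayama's lemma $(y_1,\ldots,y_{r'}):P^1\to\La^{r'}$ is surjective, so we can take the $y_i$ as the first $r'$ coordinates on $P^1$. This gives (ii). Scaling one basis vector of $P^0$ by a unit gives (i).

Now (ii) and \eqref{Y} show that $\psi_i=0$ for $i\le r$, and that $\gamma^{m_i}-1$, and hence $t$, divides $\psi_i$ for $r<i\le r'$. For such an $i$, let $a\in P^0$ lift $u\in U_F$. Then $t\rho_i(a)=\delta(x_i(a))$. Modulo $t^2$, the map $\delta:b[g]\mapsto b(g-1)$ factors through the map $b[g]\mapsto b\otimes g$ to $\La_0\otimes_{\ZZ_p}\Gamma$. By (C3) for $F$, and equivariance, the image of $x_i(a)$ in this group is $\sum_\sigma\sigma^{-1}\otimes\rec_{w_i}(\sigma u)$. Comparison with \eqref{defR} gives $\rho_i(u)=R_i(u)$.
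\end{proof}

The next lemma is the only place where (F) is used.

\begin{lemma}\label{rank}
The images under $\chi$ of the rows $\rho_{r+1},\ldots,\rho_{r'},\psi_{r'+1},\ldots,\psi_d$ are linearly independent over $\CC_p$.
\end{lemma}

\begin{proof}
Let $Z$ be the kernel of $H^1(C_{F_\infty})\to\cY_{F_\infty,V'}$. By \eqref{Y}, the kernel of $\La^d\to\cY_{F_\infty,V'}$ is free on the elements $(\gamma^{m_i}-1)b_i$ for $r<i\le r'$ and $b_i$ for $i>r'$. So $Z$ is the cokernel of the matrix $\La^d\to\La^{d-r}$ with rows
\[ \psi_i/(\gamma^{m_i}-1)\quad(r<i\le r'),\qquad\psi_i\quad(i>r'). \]
Under $\chi$ these rows become $\chi(\rho_i)/m_i$ and $\chi(\psi_i)$. The claim is therefore that $Z_\chi=0$.

By (C1) there is an exact sequence
\[ A_S^T(F_\infty)_\chi\to Z_\chi\to(\cX_{F_\infty,S\setminus V'})_\chi\to0. \]
The first term vanishes by (F), since $\chi(\Gamma)=1$. For the last it suffices to find $a\in\La$ that kills $\cX_{F_\infty,S\setminus V'}$ and has $\chi(a)\ne0$.

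If $\chi\ne1$, then, as $r'=r_{\chi,S}$, the decomposition group of each $v\in S\setminus V'$ contains an element $g_v$ with $\chi(g_v)\ne1$. Take $a=\prod_v(g_v-1)$. If $\chi=1$, then $F=k$ and $S\setminus V'=\{v_0\}$. Since $v_0\notin V$, its decomposition group has finite index $m$ in $\Gamma$, and $\cX_{F_\infty,\{v_0\}}$ is the augmentation ideal of $\ZZ_p[\Gamma/\Gamma^m]$. Take $a=1+\gamma+\cdots+\gamma^{m-1}$.
\end{proof}

Finally we compare determinants with Rubin--Stark elements.

\begin{lemma}\label{cramer}
Suppose that the places in $W=\{v_1,\ldots,v_s\}\subset V'$ split completely in $F_n$. Let $f_1,\ldots,f_s$ be row vectors over $\La$ and let $\xi$ be a character of $\Gal(F_n/k)$. Then there is $c\in\CC_p$, equal to zero unless $r_{\xi,S}=s$, such that
\begin{align*}
\xi\bigl(\det(f_1,\ldots,f_s,\psi_{s+1},\ldots,\psi_d)\bigr)&=c\cdot\lambda_\xi(\cL),\\
\xi\bigl((f_1\wedge\cdots\wedge f_s)(\epsilon^W_{F_n})\bigr)&=c\cdot L^*_{S,T}(\xi^{-1},0).
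\end{align*}
\end{lemma}

\begin{proof}
We apply $\xi$ throughout and work over $\CC_p$, where $\psi$ has rank $d-r_{\xi,S}$. If $r_{\xi,S}>s$, both left-hand sides vanish and we take $c=0$.

Suppose that $r_{\xi,S}=s$. Then the cokernel $(\cX_{F_n,S})_\xi$ of $\psi$ maps isomorphically to $(\cY_{F_n,W})_\xi$. By Lemma \ref{matrix}(ii), the class of $b_j$ in the cokernel is therefore $w_j-w_0$ for $j\le s$ and zero for $j>s$. For $j\le s$ put $u_j:=\lambda^{-1}(w_j-w_0)\in\ker\psi$, and for $j>s$ choose $u_j$ with $\psi(u_j)=b_j$. Let $Q$ be the matrix with columns $u_1,\ldots,u_d$. By \S\ref{etnc} and Lemma \ref{matrix}(i) we have $\lambda_\xi(\cL)=\det(Q)^{-1}$.

Put $c:=\det(f_i(u_j))_{i,j\le s}$. The second formula is then \eqref{rs}. The product of the matrix in the first formula with $Q$ is
\[ \begin{pmatrix}(f_i(u_j))_{i,j\le s}&*\\0&1_{d-s}\end{pmatrix}, \]
and taking determinants gives the first formula.
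\end{proof}

\subsection{The proof of the main result}
For row vectors $f_1,\ldots,f_r$ over $\La$ put $\Phi:=f_1\wedge\cdots\wedge f_r$ and
\[ D:=\det(f_1,\ldots,f_r,\rho_{r+1},\ldots,\rho_{r'},\psi_{r'+1},\ldots,\psi_d)\in\La. \]
(If $r=0$, then $\Phi$ is the identity map of $\La_n$.) We evaluate $\chi(D)$ in two ways.

We first use (hIMC). Since $\psi_i=t\rho_i$ for $r<i\le r'$, we have
\[ t^eD=\det(f_1,\ldots,f_r,\psi_{r+1},\ldots,\psi_d). \]
In Lemma \ref{cramer} with $W=V$, the two right-hand sides agree for every $\xi$ by (hIMC). Hence
\begin{equation}\label{one}
\Phi(\epsilon^V_{F_n})=t^eD\quad\text{in }\La_n\text{, for all }n.
\end{equation}
As $\La_n^d/U_{F_n}$ is $\ZZ_p$-free, every $\La_n$-linear map $U_{F_n}\to\La_n$ comes from a row vector. So \eqref{one} also shows that $\epsilon^V_{F_n}\in\bigcap^rU_{F_n}$, and (MRS) supplies an element $\kappa$.

Next we use Conjecture \ref{mrs}(a). Let $y\in\La$ lift $\Phi(\kappa)\in\La_0$. If we write $\kappa=\N^r_{F_n/F}(a)$ with $a\in\QQ_p\bigwedge^rU_{F_n}$, then $\Phi(a)$ also lifts $\Phi(\kappa)$. So \eqref{nu} gives
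\[ \Phi(\nu_n(\kappa))=\N_n\Phi(a)=\N_ny. \]
Choose coset representatives for $\Gamma_n$ in $\Gal(F_n/k)$. Let $\pi:\La_n\to\La_n$ be the $\ZZ_p$-linear map that fixes them and kills all other group elements. Checking on group elements, we see that every $x\in\La_n$ satisfies
\[ \sum_{\sigma\in\Gamma_n}\pi(\sigma x)\sigma^{-1}=x\qquad\text{and}\qquad\pi(\N_nx)\equiv x\pmod t. \]
Applying the map $b\otimes h\mapsto\pi(\Phi(b))h$ to (a), and using \eqref{one}, we obtain
\[ t^eD\equiv t^ey\pmod{t^{e+1}\La_n}\quad\text{for all }n. \]
The ideal $t^{e+1}\La$ is closed, so the same congruence holds in $\La$. Cancelling the non-zero-divisor $t^e$ gives $D\equiv y\pmod t$, and so $\chi(D)=\chi(\Phi(\kappa))$. By Conjecture \ref{mrs}(b), \eqref{contraction} and Lemma \ref{matrix}(iii), this says that
\begin{equation}\label{two}
\chi(D)=\chi\bigl((f_1\wedge\cdots\wedge f_r\wedge\rho_{r+1}\wedge\cdots\wedge\rho_{r'})(\epsilon_F^{V'})\bigr).
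\end{equation}

By Lemma \ref{rank} we can choose $f_1,\ldots,f_r$ among the standard row vectors so that $\chi(D)\ne0$. Apply Lemma \ref{cramer} with $n=0$, $W=V'$ and $\xi=\chi$ to the rows $f_1,\ldots,f_r,\rho_{r+1},\ldots,\rho_{r'}$. It evaluates the two sides of \eqref{two} and gives
\[ c\cdot\lambda_\chi(\cL)=\chi(D)=c\cdot L^*_{S,T}(\chi^{-1},0). \]
Since $\chi(D)\ne0$ we have $c\ne0$, and so $\lambda_\chi(\cL)=L^*_{S,T}(\chi^{-1},0)$.

If this holds for all $\chi\in\widehat G$, then the image of $\cL$ in ${\det}_{\ZZ_p[G]}(C_L)$, which is a basis by (C2), is the zeta element. This proves Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{bh} D. Bullach and M. Hofer, \emph{The equivariant Tamagawa number conjecture for abelian extensions of imaginary quadratic fields}, Doc. Math. \textbf{28} (2023), 369--418.

\bibitem{burns} D. Burns, \emph{Congruences between derivatives of abelian $L$-functions at $s=0$}, Invent. Math. \textbf{169} (2007), 451--499.

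\bibitem{bf} D. Burns and M. Flach, \emph{On Galois structure invariants associated to Tate motives}, Amer. J. Math. \textbf{120} (1998), 1343--1397.

\bibitem{bg} D. Burns and C. Greither, \emph{On the equivariant Tamagawa number conjecture for Tate motives}, Invent. Math. \textbf{153} (2003), 303--359.

\bibitem{bks1} D. Burns, M. Kurihara and T. Sano, \emph{On zeta elements for $\GG_m$}, Doc. Math. \textbf{21} (2016), 555--626.

\bibitem{bks2} D. Burns, M. Kurihara and T. Sano, \emph{Iwasawa theory and zeta elements for $\GG_m$}, arXiv:1506.07935. (We follow the numbering of the version of June 2015. A revised version appeared in Algebra Number Theory \textbf{11} (2017), 1527--1571.)

\bibitem{bs} D. Burns and T. Sano, \emph{On non-commutative Iwasawa theory and derivatives of Euler systems}, arXiv:2211.00276.

\bibitem{fg} L. J. Federer and B. H. Gross, \emph{Regulators and Iwasawa modules}, with an appendix by W. Sinnott, Invent. Math. \textbf{62} (1981), 443--457.

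\bibitem{flach} M. Flach, \emph{The equivariant Tamagawa number conjecture: a survey}, Contemp. Math. \textbf{358} (2004), 79--125.

\bibitem{fk} T. Fukaya and K. Kato, \emph{A formulation of conjectures on $p$-adic zeta functions in non-commutative Iwasawa theory}, Amer. Math. Soc. Transl. Ser. 2 \textbf{219} (2006), 1--85.

\bibitem{kolster} M. Kolster, \emph{An idelic approach to the wild kernel}, Invent. Math. \textbf{103} (1991), 9--24.

\bibitem{MR} B. Mazur and K. Rubin, \emph{Refined class number formulas for $\GG_m$}, J. Th\'eor. Nombres Bordeaux \textbf{28} (2016), 185--211.

\bibitem{nekovar} J. Nekov\'a\v r, \emph{Selmer complexes}, Ast\'erisque \textbf{310} (2006).

\bibitem{rubin} K. Rubin, \emph{A Stark conjecture ``over $\ZZ$'' for abelian $L$-functions with multiple zeros}, Ann. Inst. Fourier \textbf{46} (1996), 33--62.

\bibitem{sano} T. Sano, \emph{Refined abelian Stark conjectures and the equivariant leading term conjecture of Burns}, Compos. Math. \textbf{150} (2014), 1809--1835.

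\bibitem{sano2} T. Sano, \emph{Derived Bockstein regulators and anticyclotomic $p$-adic Birch and Swinnerton-Dyer conjectures}, arXiv:2308.08875.

\bibitem{serre} J.-P. Serre, \emph{Local fields}, Graduate Texts in Mathematics 67, Springer, 1979.

\bibitem{tate} J. Tate, \emph{Les conjectures de Stark sur les fonctions $L$ d'Artin en $s=0$}, Progress in Mathematics 47, Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
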